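\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{prob}[theo]{Problem}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\ve{\varepsilon}
\def\vf{\varphi}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[One-sphere means and Liouville's theorem]{One-sphere means and Liouville's theorem on Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

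\begin{abstract}
We show that a bounded continuous function on $\R^d$, $d\ge3$, is constant if it is equal, at each point $x$, to its mean over one sphere about $x$, of radius $r(x)$ with $\limsup r(x)/|x|<4$. The constant $4$ is optimal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Harmonic functions are characterized by their means over all spheres.
One-radius theorems ask what remains of this if only one sphere, or one ball, is available at each point.
Nothing is assumed about the regularity of the radius, so that there is no differential equation to work with.

We say that a continuous function $f$ on $\R^d$ has the \emph{one-sphere property at $x$ with radius $r(x)>0$} if $f(x)$ is the mean of $f$ over the sphere of radius $r(x)$ about $x$.
The \emph{one-ball property} is defined correspondingly.
These properties express that $f$ is harmonic for a Markov chain, which is obtained by observing Brownian motion along a sequence of stopping times.
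The probabilistic approach was developed by Baxter and Veech \cite{Bx,Ve}; see \cite{NV} for a survey.

On the unit disc, Hansen and Nadirashvili showed that the one-ball property forces a bounded continuous function to be harmonic, whereas the one-sphere property does not \cite{HN1,HN2}.
This answered two questions of Littlewood.
Our concern is the whole space, where the expected conclusion is that of Liouville's theorem and where the growth of the radius has to be restricted.
The customary restriction is
\begin{align}\label{old}
  r(x)\le|x|+M
\end{align}
with a constant $M$.
Under \eqref{old}, bounded continuous functions on $\R^d$ with the one-ball property are constant \cite{HN3}.
Hansen obtained the same conclusion for circles in the plane \cite{Ha1}; see \cite{Ha2,HNi} for an elementary proof and refinements.
The planar arguments rely on recurrence.
To the best of our knowledge, the problem for spheres in dimensions $d\ge3$ has remained open.
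We solve it, and determine the optimal linear bound on the radius.

\begin{theo}\label{main}
Let $d\ge3$ and $f$ be a bounded continuous function on $\R^d$ with the one-sphere property at each point. If
\begin{align*}
  \limsup_{|x|\to\infty}r(x)/|x|<4,
\end{align*}
then $f$ is constant.
\end{theo}

In contrast to \eqref{old}, this condition allows for spheres which enclose the origin with room to spare.
A chain which uses such spheres can jump over entire annuli, and this is the source of counterexamples.

\begin{propo}\label{sharp}
There is a non-constant bounded continuous function on $\R^d$ with the one-sphere property at each point and $r(x)\le4|x|+4$.
\end{propo}

Radial examples of this kind are known; compare \cite{HN3,Ha2}.
The point of Theorem \ref{main} is that no other construction does better.
It is a consequence of the following result, in which the one-sphere property is needed near infinity only.

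\begin{theo}\label{limit}
Let $d\ge3$, $c<4$, and $f$ be a bounded continuous function on $\R^d$.
Suppose that $f$ has the one-sphere property with $r(x)\le c|x|$ at all $x$ outside a compact set.
Then $f$ has a limit at infinity.
\end{theo}

Spherical means of $f$ depend continuously on the radius.
Hence, if an average of such means about $x$ is equal to $f(x)$, then so is one of them.
This yields an extension of the result of \cite{HN3} on continuous functions.

\begin{coro}
Theorem \ref{main} remains true if $f(x)$ is assumed to be the mean of $f$ with respect to some rotationally symmetric probability measure on $\{0<|y-x|\le r(x)\}$.
In particular, it holds for the one-ball property.
\end{coro}

For the proof of Theorem \ref{limit}, we suppose that there is no limit and run two chains, one where $f$ is close to its upper limit and one where it is close to its lower limit.
Each of them decomposes the Newtonian Green function into the Green functions of its steps.
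The comparison of Brownian motion with its discretizations by means of Green functions is familiar from the work of Lyons and Sullivan and of Ballmann and Ledrappier \cite{LS,BL}.
Here it gives an $L^2$-bound for the distribution of the spheres used by a chain.
This is a multiscale version of the $L^2$-argument for unions of spheres in \cite{KW,Mi}.
Combining it with a maximal function argument, modeled on M\"uller's proof of the higher integrability of non-negative Jacobians \cite{Mu}, we find that the spheres of the two chains hardly ever cross each other.
In a scaling limit, we are left with two families of mutually nested balls.
The constant $4$ comes from the geometry of these families.

The $L^2$-bound needs $d\ge3$, and our arguments do not apply in the plane.

\begin{prob}
Determine the supremum of all $c$ such that Liouville's theorem holds for one-circle means in $\R^2$ with $r(x)\le c|x|+M$.
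\end{prob}

\subsection{Structure of the article}
Section \ref{secsph} contains elementary estimates for pairs of spheres.
In Section \ref{secdis}, we construct the occupation measures of the two chains, and in Section \ref{seccro}, we estimate their crossings.
The scaling limit is discussed in Section \ref{seclim}.
In Section \ref{secnes}, we show that it cannot exist and conclude the proofs of Theorems \ref{main} and \ref{limit}.
Proposition \ref{sharp} is proved in Appendix \ref{appexa}.

\subsection{Conventions}
Throughout, $d\ge3$ and $1\le c<4$.
Balls are open.
Unless specified otherwise, balls $B$ and $B'$ have centers $x$ and $x'$ and radii $r$ and $r'$, and we identify $B$ with the pair $(x,r)$.
The letter $C$ stands for positive constants which may change from line to line.
We write $\la.,.\ra$ for the inner product of $L^2(\R^d)$ and $\mathcal M$ for the uncentered Hardy-Littlewood maximal operator, which is bounded on $L^2(\R^d)$.

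\section{Spheres and Green functions}\label{secsph}

Let $N(y)=c_d|y|^{2-d}$ be the Newtonian kernel, $-\Delta N=\delta_0$, and write $N\mu=N*\mu$.
For a ball $B$, let $\sigma_B$ be the normalized surface measure on $\partial B$ and
\begin{align*}
  g_B(y)=\frac{2d}{r^2}\big(N(y-x)-c_dr^{2-d}\big)_+=\frac{2d}{r^2}(N\delta_x-N\sigma_B)(y).
\end{align*}
This is the Green function of $B$ with pole $x$, normalized to have integral one.
For a continuous function $\psi$, set
\begin{align*}
  L\psi(B)=\frac{2d}{r^2}\big(\sigma_B(\psi)-\psi(x)\big).
\end{align*}
By the symmetry of the Newtonian kernel, we have
\begin{align}\label{LN}
  L(N\vf)(B)=-\la g_B,\vf\ra
  \quad\text{and}\quad
  L(N\sigma_Q)(B)=-\sigma_Q(g_B)
\end{align}
for all $\vf\in C^\infty_c(\R^d)$ and balls $Q$.

\subsection{Pairs of spheres}
Let $B,B'$ be balls and $t=|x-x'|$.
If their boundary spheres meet, let $\theta$ be the angle between the radii at a common point and
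\begin{align*}
  k=k(B,B')=\max(r,r')^{1-d}\min(r,r')^{-1}.
\end{align*}
Otherwise set $k=\theta=0$.
We say that $B$ and $B'$ \emph{cross} if $\sin\theta>0$, that is, if $|r-r'|<t<r+r'$.
Balls which do not cross are disjoint or nested.
If the spheres meet, Heron's formula reads
\begin{align}\label{heron}
\begin{split}
  4r^2r'^2\sin^2\theta
  &=\big(r'^2-(t-r)^2\big)\big((t+r)^2-r'^2\big)\\
  &=\big(r^2-(t-r')^2\big)\big((t+r')^2-r^2\big).
\end{split}
\end{align}
Note that $r'-|t-r|$ is the depth to which $\partial B$ penetrates $B'$.

\begin{lem}\label{lemtrace}
If $r'\le r/2$, then $\sigma_B(g_{B'})\le Ck\sin\theta$.
\end{lem}

\begin{proof}
We may assume that $B$ and $B'$ cross.
Balls of radius $\varrho$ have $\sigma_B$-measure at most $C(\varrho/r)^{d-1}$.
Hence $\sigma_B(g_{B'})\le Ck$, which settles the case $\sin\theta\ge1/2$.
By \eqref{heron}, we have $r'-|t-r|\le2r'\sin^2\theta$.
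For $\sin\theta<1/2$, this gives $g_{B'}\le Cr'^{-d}\sin^2\theta$ on $\partial B$, and the claim follows.
\end{proof}

Let $q=q_B$ be the function $q(y)=r^2-|y-x|^2$, and set
\begin{align*}
  D_B(B')=\frac{\min(\sigma_{B'}(q_+),\sigma_{B'}(q_-))}{r'^2},
  \qquad
  E_B(B')=\min\Big(1,\frac{q_+(x')}{r'^2}\Big).
\end{align*}

\begin{lem}\label{lemflux}
We have $Lq_+=2d(D_B-E_B)$. Furthermore,
\begin{enumerate}
\item\label{f1} $D_B(B')\le Cr^dk\sin\theta$;
\item\label{f2} $D_B(B')\le C(r/r')^d$ if $r'>2r$;
\item\label{f3} $D_B(B')+E_B(B')\ge1/C_\kappa$ if $r'\le r$ and $t<(1-\kappa)(r+r')$, where $0<\kappa\le1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
The identity follows from $\sigma_{B'}(q)=q(x')-r'^2$ and
\[\sigma_{B'}(q_+)=\min(\sigma_{B'}(q_+),\sigma_{B'}(q_-))+(\sigma_{B'}(q))_+.\]
If the balls do not cross, then $D_B(B')=0$.
If they do, the last expression in \eqref{heron} is the product of the maxima of $q_+$ and $q_-$ on $\partial B'$.
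Hence the smaller of these maxima is at most $2rr'\sin\theta$.
This proves \eqref{f1} for $r'\le2r$.
For $r'>2r$, the smaller maximum is that of $q_+$, and $\sigma_{B'}(B)\le C(r/r')^{d-1}$.
Therefore $D_B(B')\le C(r/r')^d\sin\theta$, which gives \eqref{f1} and \eqref{f2}.

As for \eqref{f3}, we have $E_B(B')\ge3/4$ if $t\le r/2$ or $q(x')\ge r'^2$.
Otherwise $D_B(B')=\sigma_{B'}(q_+)/r'^2$ and $|t-r'|\le(1-\kappa)r$.
Then $q\ge\kappa r^2/2$ at all points within distance $\kappa r'/2$ of the point of $\partial B'$ nearest to $x$.
\end{proof}

\subsection{Shells}
Given $\delta>0$, let $s_B$ be the indicator function of the shell $\{y\mid r-\delta<|y-x|<r+\delta\}$, normalized to have integral one.
Set
\begin{align*}
  b_B=r^{-d}1_{B(x,2r)}\quad\text{and}\quad\hat g_B=\min(g_B,r^{-d}).
\end{align*}

\begin{lem}\label{lemshell}
Let $r'\le r$ and $\delta\le r'/8$. Then
\begin{align}\label{sh1}
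  k\le C\la s_B,b_{B'}\ra
  \quad\text{and}\quad
  \la s_B,s_{B'}\ra\le C\la s_B,b_{B'}\ra+Cg_{B'}(x).
\end{align}
If $\sin\theta\ge\eta>0$ and $\delta/r'$ is sufficiently small in terms of $\eta$, then
\begin{align}\label{sh2}
  k\le C_\eta\la s_B,s_{B'}\ra
  \quad\text{and}\quad
  \la s_B,s_{B'}\ra\le C_\eta\la s_B,\hat g_{B'}\ra
\end{align}
and, for any ball $I$ of radius $\varrho\le r'$,
\begin{align}\label{sh3}
  \int_Is_Bs_{B'}\le\frac{C_\eta}{|I|}\int_{4I}s_B\int_{4I}s_{B'}.
\end{align}
\end{lem}

\begin{proof}
We may assume that the shells meet.
Then $|t-r|\le5r'/4$, so that $B(x',2r')$ contains a ball of radius $r'/2$ about a point of $\partial B$.
Hence
\begin{align*}
  r^{1-d}/r'\le C\la s_B,b_{B'}\ra.
\end{align*}
This is the first inequality in \eqref{sh1}.
The second is trivial for $t=0$, so let $t>0$.
Write $v=|y-x|$, $v'=|y-x'|$, and let $z$ be the distance of $y$ from the line through $x$ and $x'$.
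The image of Lebesgue measure under $y\mapsto(v,v')$ is
\begin{align}\label{bipolar}
  |S^{d-2}|\,z^{d-3}\,\frac{vv'}{t}\,dv\,dv'
  \quad\text{on}\quad\{|v-v'|<t<v+v'\}.
\end{align}
Since $z\le v'$ and $d\ge3$, we obtain
\begin{align*}
  \la s_B,s_{B'}\ra\le C\,\frac rt\cdot\frac{r^{1-d}}{r'}.
\end{align*}
This proves \eqref{sh1} for $t\ge r/4$.
For $t<r/4$, we have $r'\ge3r/5$ and $t<r'/2$, and the right hand side is at most $Cr^{1-d}/t\le Cr'^{-2}t^{2-d}\le Cg_{B'}(x)$.

Suppose now that $\sin\theta\ge\eta$.
Then $t\ge\eta r$ and, by \eqref{heron}, $r'-|t-r|\ge\eta^2r'/5$.
The first inequality gives $\la s_B,s_{B'}\ra\le C_\eta k$, and the second gives $k\le C_\eta\la s_B,\hat g_{B'}\ra$.
Moreover, if $\delta/r'$ is small, there is a triangle with sides $t,v,v'$ for all $|v-r|<\delta$ and $|v'-r'|<\delta$.
By Heron's formula, the sine of its angle opposite to $t$ is at least $1/C_\eta$.
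Hence $z\ge r'/C_\eta$, and \eqref{bipolar} yields the first inequality in \eqref{sh2}.

The same sine is the Jacobian of $(v,v')$ on a half-plane bounded by the line through $x$ and $x'$.
Therefore the intersection of the shells lies within distance $C_\eta\delta$ of the $(d-2)$-sphere $\partial B\cap\partial B'$.
Suppose that $I$ meets this intersection.
If $\varrho\ge\delta$, the left hand side of \eqref{sh3} is at most $C_\eta(rr')^{1-d}\varrho^{d-2}$, while the integrals on the right are at least $(\varrho/r)^{d-1}/C$ and $(\varrho/r')^{d-1}/C$.
If $\varrho<\delta$, each of the shells fills a definite proportion of $4I$.
In both cases, \eqref{sh3} follows.
\end{proof}

\section{Discretization}\label{secdis}

Let $\cB$ be the locally compact space of balls with $0<r\le c|x|$.
A chain which moves from the center to the boundary of balls in $\cB$ may converge to a finite point, since its radii need not be locally bounded away from zero.
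It then has to be continued transfinitely.
We only need its occupation measure, in which a step $B$ is weighted by $r^2/2d$, and construct this measure directly.

\begin{lem}\label{lemdis}
Let $f$ be continuous on $\R^d$ and $O$ be a bounded open set such that $f$ has the one-sphere property with $r(x)\le c|x|$ at each $x\in O$.
Let $a\in O$.
Then there are a finite measure $m$ on $\cB$, concentrated on balls with $x\in O$ and $\sigma_B(f)=f(x)$, and a compactly supported probability measure $\pi$ on $\R^d$ with $\pi(O)=0$ such that
\begin{align}\label{dynkin}
  \pi(f)=f(a)
  \quad\text{and}\quad
  \int L\psi\,dm=\pi(\psi)-\psi(a)
\end{align}
for all convex functions $\psi\colon\R^d\to\R$.
\end{lem}

\begin{proof}
Fix a closed ball which contains all $B\in\cB$ with center in $O$.
Consider all pairs $(m,\pi)$ as in the assertion, with $\pi$ supported in this ball, but without the condition $\pi(O)=0$.
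An example is $(0,\delta_a)$.
The measure $\pi$ is determined by $m$, and $\psi(y)=|y|^2$ shows that the masses of the $m$ are bounded.
Order the pairs by their first component.
In a totally ordered family, choose an increasing sequence $(m_n)$ whose masses tend to the supremum.
Its limit, together with a weak limit point of the $\pi_n$, satisfies \eqref{dynkin}, since $L\psi\ge0$ and $f,\psi$ are continuous.
This pair is an upper bound for the family.
By Zorn's lemma, there is a maximal pair $(m,\pi)$.

For $x\in O$, let $B_x\in\cB$ be the largest ball about $x$ with $\sigma_{B_x}(f)=f(x)$.
Its radius $r_x>0$ is upper semicontinuous in $x$.
The pair
\begin{align*}
  m+\int_O\frac{r_x^2}{2d}\,\delta_{B_x}\,d\pi(x),
  \qquad
  \pi|_{\R^d\setminus O}+\int_O\sigma_{B_x}\,d\pi(x)
\end{align*}
again satisfies \eqref{dynkin}.
By maximality, $\pi(O)=0$.
\end{proof}

The second identity in \eqref{dynkin} extends to differences of convex functions.
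These include the functions $N\vf$, $N\sigma_Q$, and $q_+$ of Section \ref{secsph}, since each of them is the maximum or minimum of two smooth functions with bounded Hessian.

\subsection{The two chains}\label{subtwo}
From now on until the end of Section \ref{seclim}, \emph{we assume that $f$ is as in Theorem \ref{limit}, but has no limit at infinity}.
We normalize $f$ such that its lower and upper limits at infinity are $0$ and $1$.

For an integer $j\ge2$, choose $R_j>0$ such that the one-sphere property with $r(x)\le c|x|$ and the bounds $-j^{-2}\le f\le1+j^{-2}$ hold for $|x|>R_j$.
Choose points $a,a'$ of norm at least $j^2R_j$ with $f(a)>1-j^{-2}$ and $f(a')<j^{-2}$, and set $\Lambda_j=j\max(|a|,|a'|)$.
Apply Lemma \ref{lemdis} to $(O,a)$ and $(O',a')$, where
\begin{align*}
  O&=\{R_j<|x|<j\Lambda_j,\ f>1-1/j\},\\
  O'&=\{R_j<|x|<j\Lambda_j,\ f<1/j\},
\end{align*}
to obtain $(m,\pi)$ and $(m',\pi')$.
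With $\psi=N\sigma_{B(0,R_j)}$, we get $\pi(\psi)\le\psi(a)$ from \eqref{LN} and \eqref{dynkin}.
Hence $\pi\{|x|\le R_j\}\le j^{-2}$.
The bounded function $1+j^{-2}-f$ has $\pi$-integral at most $2j^{-2}$ and is non-negative for $|x|>R_j$.
Therefore
\[\pi\{|x|>R_j,\ f\le1-1/j\}\le C/j.\]
Since $\pi(O)=0$, we conclude that $\pi(B(0,j\Lambda_j))\le C/j$.
The same holds for $\pi'$.

We now rescale $\R^d$ by the factor $1/\Lambda_j$ and multiply the images of $m,m'$ by $\Lambda_j^{-2}$, so that \eqref{dynkin} is preserved.
Denote the rescaled objects by $f_j$, $(a_j,m_j,\pi_j)$, and $(a'_j,m'_j,\pi'_j)$.
Then
\begin{align}\label{vague}
  a_j,a_j'\to0\quad\text{and}\quad(\pi_j+\pi_j')(B(0,j))\to0.
\end{align}
The following statements hold for $m_j'$ as well.
Choosing $\psi=N\vf$, we obtain
\begin{align}\label{green}
  \int g_B\,dm_j(B)=N\delta_{a_j}-N\pi_j\le N\delta_{a_j}
\end{align}
almost everywhere.
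The resulting upper bound for the left hand side holds everywhere, by lower semicontinuity.
Any $B\in\cB$ is contained in $B(0,5|x|)$.
Integrating \eqref{green} over $B(0,5R)$, we get
\begin{align}\label{mass}
  m_j\{|x|\le R\}\le CR^2\quad\text{for all $R>0$}.
\end{align}
Since $g_B(y)\le C|x|^{-d}$ for $|x|\ge2|y|$, it follows that
\begin{align}\label{tail}
  \int_{|x|\ge T}g_B(y)\,dm_j\le C\int_{|x|\ge T}|x|^{-d}\,dm_j\le CT^{2-d}
  \quad\text{for $|y|\le T/2$}.
\end{align}

For $T>1$, let $\cB_T\subseteq\cB$ be the set of balls with $1/T\le|x|\le T$.
Let $h_j=\max(0,\min(f_j,1))$.
Then $|h_j-f_j|\le j^{-2}$ outside the closed ball of radius $R_j/\Lambda_j$ about $0$.
The $\sigma_B$-measure of this ball tends to zero, uniformly in $B\in\cB_T$.
Hence, for each $T$, there is a sequence $\ve_j\to0$ such that
\begin{align}\label{sep}
  \sigma_B(1-h_j)<\ve_j\quad\text{and}\quad\sigma_{B'}(h_j)<\ve_j
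\end{align}
for $m_j$-almost all $B\in\cB_T$ and $m_j'$-almost all $B'\in\cB_T$.

\section{Crossings}\label{seccro}

By \eqref{sep}, the spheres of the two chains lie mostly in disjoint sets.
Since two spheres intersect in a null set of either of them, this does not prevent an individual pair from crossing.
We show that it does so on average.

\begin{prop}\label{cross}
For any $T>1$,
\begin{align*}
  \lim_{j\to\infty}\int_{\cB_T}\int_{\cB_T}k\sin\theta\,dm_j\,dm_j'=0.
\end{align*}
\end{prop}

\begin{proof}
Fix $\eta>0$ and $r_0>0$, and let $j$ be so large that $|a_j|,|a_j'|\le1/4T$.
Let $\mu,\mu'$ be the restrictions of $m_j,m_j'$ to $\cB_T\cap\{r\ge r_0\}$.
Choose $\delta$ so small that all parts of Lemma \ref{lemshell} apply and that
\begin{align}\label{sep2}
  \la s_B,1-h_j\ra\le2\ve_j\quad\text{and}\quad\la s_{B'},h_j\ra\le2\ve_j
\end{align}
for $\mu$-almost all $B$ and $\mu'$-almost all $B'$.
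The constants below may depend on $T$, but not on $j$, $r_0$, or $\delta$.
Set
\begin{align*}
  p=\int s_B\,d\mu\quad\text{and}\quad w=\int b_B\,d\mu,
\end{align*}
and define $p',w'$ correspondingly.
These are bounded functions with compact support.

\emph{Step 1: $L^2$-bounds.}
Balls in $\cB_T$ with $r\le1/2T$ lie in $\{|y|\ge1/2T\}$, where $N\delta_{a_j}\le C$.
For the other balls, $\hat g_B\le(2T)^d$.
By \eqref{green} and \eqref{mass},
\begin{align}\label{ghat}
  \int\hat g_B\,d\mu\le C\,1_{B(0,5T)}.
\end{align}
For $\vf\ge0$, we have $\la b_B,\vf\ra\le C\inf_B\mathcal M\vf\le C\la\hat g_B,\mathcal M\vf\ra$.
Therefore $\la w,\vf\ra\le C\|\vf\|_2$, that is, $\|w\|_2\le C$.
Now \eqref{sh1} and \eqref{green} give
\begin{align*}
  \|p\|_2^2
  &\le2\iint_{r'\le r}\la s_B,s_{B'}\ra\,d\mu\,d\mu\\
  &\le C\la p,w\ra+C\int N(x-a_j)\,d\mu\le C\|p\|_2+C.
\end{align*}
Hence $\|p\|_2\le C$.
The same bounds hold for $\mu'$, and \eqref{sh1} implies that
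\begin{align}\label{totalk}
  \iint k\,d\mu\,d\mu'\le C\la p,w'\ra+C\la w,p'\ra\le C.
\end{align}

\emph{Step 2: A local estimate.}
Consider the function
\begin{align*}
  \Pi=\iint_{\sin\theta\ge\eta}s_Bs_{B'}\,d\mu(B)\,d\mu'(B')\le pp'.
\end{align*}
We claim that, for any ball $I$,
\begin{align}\label{local}
  \int_I\Pi\le\frac{C_\eta}{|I|}\int_{4I}p\int_{4I}p'+C_\eta\int_{4I}(p+p').
\end{align}
Let $\varrho$ be the radius of $I$.
By \eqref{sh3}, the pairs with $r,r'\ge\varrho$ contribute at most the first term.
If $r'\le r$, $r'<\varrho$, and the shell of $B'$ meets $I$, then $B'\subseteq4I$.
By \eqref{sh2},
\[\int_Is_Bs_{B'}\le C_\eta\int_{4I}s_B\,\hat g_{B'}.\]
By \eqref{ghat} for $\mu'$, such pairs contribute at most $C_\eta\int_{4I}p$.
The remaining pairs are treated symmetrically.

\emph{Step 3: Choice of a level.}
For $\lambda\ge1$, the set $H_\lambda=\{\mathcal M(p+p')>\lambda\}$ is open and bounded.
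By Vitali's lemma, it is covered by balls $I_i=B(y_i,\dist(y_i,\R^d\setminus H_\lambda))$ such that the balls $\frac15I_i$ are disjoint.
Each $4I_i$ contains a point outside $H_\lambda$, so that the mean of $p+p'$ over $4I_i$ is at most $\lambda$.
From \eqref{local}, we get
\begin{align*}
  \int_{H_\lambda}\Pi\le C_\eta\lambda^2\sum|I_i|\le C_\eta\lambda^2|H_\lambda|.
\end{align*}
Almost everywhere outside $H_\lambda$, we have $p,p'\le\lambda$ and hence
\[\Pi\le pp'\le\lambda p(1-h_j)+\lambda p'h_j.\]
By \eqref{sep2}, the integral of the right hand side is at most $C\lambda\ve_j$.
Finally,
\begin{align*}
  \sum_{i\ge1}4^i|H_{2^i}|\le C\|\mathcal M(p+p')\|_2^2\le C.
\end{align*}
Given $n\ge1$, there is therefore a $\lambda\in\{2,4,\dots,2^n\}$ with $\lambda^2|H_\lambda|\le C/n$.
With this choice, $\int\Pi\le C_\eta(1/n+2^n\ve_j)$.
Together with \eqref{sh2} and \eqref{totalk}, we arrive at
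\begin{align*}
  \iint k\sin\theta\,d\mu\,d\mu'\le C\eta+C_\eta(1/n+2^n\ve_j).
\end{align*}
Let $r_0\to0$, $j\to\infty$, $n\to\infty$, and $\eta\to0$, in this order.
\end{proof}

\section{Scaling limits}\label{seclim}

In the limit, we keep track of those balls which contain the origin in their closure.
All other steps are recorded only through an open set in which they take place.
By the spheres of a family of balls, we mean their boundaries.

\begin{dfn}\label{system}
A \emph{system} is a pair $(\cA,U)$ with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{s1} $\cA$ is a closed subset of $\cB\cap\{r\ge|x|\}$. In particular, the set $Z$ consisting of $0$ and the centers of the balls in $\cA$ is closed.
\item\label{s2} $U$ is a union of components of $\R^d\setminus Z$, and the spheres of $\cA$ are contained in $U\cup Z$.
\item\label{s3} If $Z$ is bounded, then $U$ contains the complement of a ball.
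\end{enumerate}
Two systems $(\cA,U)$ and $(\cA',U')$ are \emph{disjoint} if
\begin{enumerate}[label=(D\arabic*)]
\item\label{d1} no ball of $\cA$ crosses a ball of $\cA'$;
\item\label{d2} $U$ meets no sphere of $\cA'$, and $U'$ meets no sphere of $\cA$;
\item\label{d3} $U\cap U'=\emptyset$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{exist}
Under the assumption of Section \ref{subtwo}, there are two disjoint systems.
\end{prop}

By \eqref{mass}, we may pass to a subsequence such that $m_j\to m$ and $m_j'\to m'$ vaguely on $\cB$.
The bounds \eqref{mass} and \eqref{tail} persist and, by lower semicontinuity, $\int g_B\,dm\le N$ everywhere.
Let $\cA$ be the support of the restriction of $m$ to $\{r\ge|x|\}$, and set
\begin{align*}
  u=N-\int_{r\ge|x|}g_B\,dm\ge0\quad\text{on $\R^d\setminus\{0\}$}.
\end{align*}
On $\R^d\setminus Z$, the function $u$ is continuous, by dominated convergence and \eqref{tail}, and superharmonic with
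\begin{align*}
  -\Delta u=\int_{r\ge|x|}\frac{2d}{r^2}\,\sigma_B\,dm.
\end{align*}
On each component of $\R^d\setminus Z$, it is therefore positive or identically zero.
In the second case, no sphere of $\cA$ meets the component.
Let $U$ be the union of the components on which $u$ is positive.
If $Z$ is bounded, then $u=N$ near infinity.
Hence $(\cA,U)$ is a system.
Define $u'$ and $(\cA',U')$ in the same way.

The crossing pairs form an open set, on which $k\sin\theta$ is continuous and positive.
By Proposition \ref{cross},
\begin{align}\label{nocross}
  \text{no ball in $\supp m$ crosses a ball in $\supp m'$.}
\end{align}
This gives \ref{d1}.
The following two lemmas complete the proof of Proposition \ref{exist}.

\begin{lem}
Property \ref{d2} holds.
\end{lem}

\begin{proof}
Let $\chi\in C_c(\cB)$ be non-negative.
By \eqref{LN}, \eqref{dynkin}, and \eqref{vague},
\begin{align*}
  \int\sigma_Q(g_B)\,dm_j(B)=N\sigma_Q(a_j)-\pi_j(N\sigma_Q)\to\sigma_Q(N),
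\end{align*}
uniformly in $Q\in\supp\chi$.
We integrate this against $\chi(Q)\,dm_j'(Q)$.
Let $2r_0$ be the smallest radius in $\supp\chi$ and $T$ be large.
Balls $B$ with $|x|>T$ contribute at most $CT^{2-d}$, by \eqref{tail}.
Balls with $|x|<1/T$ lie in $B(0,5/T)$ and contribute at most $C/T$, by \eqref{green}.
The contribution of the balls in $\cB_T$ with $r\le r_0$ tends to zero, by Lemma \ref{lemtrace} and Proposition \ref{cross}.
The remaining balls lie in a compact subset of $\cB$, and $\sigma_Q(g_B)$ is continuous in $(Q,B)$, by \eqref{LN}.
Letting $j\to\infty$ and then $T\to\infty$, we get
\begin{align*}
  \int\chi(Q)\,\sigma_Q(N)\,dm'(Q)\le\iint\chi(Q)\,\sigma_Q(g_B)\,dm(B)\,dm'(Q).
\end{align*}
Since $\chi$ is arbitrary, $\sigma_Q(N)\le\int\sigma_Q(g_B)\,dm(B)$ for $m'$-almost all $Q$.

If $Q\in\cA'$ and a ball $B\in\supp m$ meets $\partial Q$, then $Q\subseteq B$, by \eqref{nocross}.
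Then $0\in\bar B$, that is, $r\ge|x|$.
It follows that $\sigma_Q(u)=0$ for $m'$-almost all $Q\in\cA'$.
The spheres of these $Q$ miss the open set $U$.
Since they are dense in $\cA'$, the same holds for all spheres of $\cA'$.
The other half of \ref{d2} follows by symmetry.
\end{proof}

\begin{lem}
We have $uu'=0$ almost everywhere. In particular, \ref{d3} holds.
\end{lem}

\begin{proof}
Let $K\subseteq\R^d\setminus\{0\}$ be compact and $0<\ve<1/4$.
Choose a continuous function $\zeta\colon\cB\to[0,1]$ with $\zeta=1$ for $r\le(1-2\ve)|x|$ and $\zeta=0$ for $r\ge(1-\ve)|x|$.
By \eqref{green},
\begin{align*}
  u_j:=\int\zeta\,g_B\,dm_j=N\delta_{a_j}-N\pi_j-\int(1-\zeta)\,g_B\,dm_j
\end{align*}
almost everywhere.
The map $B\mapsto g_B\in L^1(\R^d)$ is continuous on $\cB$.
The balls in the support of $1-\zeta$ which meet $K$ and have bounded centers lie in a compact subset of $\cB$.
By \eqref{vague} and \eqref{tail}, $u_j$ therefore converges in $L^1(K)$ to
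\begin{align*}
  u_\ve=N-\int(1-\zeta)\,g_B\,dm.
\end{align*}
Moreover, the $u_j$ are uniformly bounded on $K$ for large $j$, and $u_\ve\to u$ pointwise as $\ve\to0$.
The same holds for the primed objects.
Hence it suffices to show that $\int_Ku_ju_j'\to0$ for fixed $\ve$.

Choose $T$ such that all balls with $\zeta\ne0$ which meet $K$ belong to
\[\cS=\cB_T\cap\{r\le(1-\ve)|x|\}.\]
Balls $B\in\cS$ lie in $\{\ve/T\le|y|\le2T\}$.
For large $j$, they do not contain $a_j'$.
Then \eqref{dynkin} for $(q_B)_+$ and Lemma \ref{lemflux} give
\begin{align*}
  \int E_B\,dm_j'\le\int D_B\,dm_j'.
\end{align*}
Let $T'\ge 10T/\ve$.
If $|x'|<1/T'$, then $D_B(B')=0$.
If $|x'|>T'$ and $D_B(B')\ne0$, then $r'\ge|x'|/2$, and hence $r^{-d}D_B(B')\le C|x'|^{-d}$, by Lemma \ref{lemflux}\,\eqref{f2}.
For $B'\in\cB_{T'}$, we use Lemma \ref{lemflux}\,\eqref{f1} and Proposition \ref{cross}.
In view of \eqref{tail}, and since $T'$ can be taken arbitrarily large, we obtain
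\begin{align}\label{flux}
  \int_{\cS}r^{-d}\int(D_B+E_B)\,dm_j'\,dm_j(B)\to0.
\end{align}
The same holds with $m_j$ and $m_j'$ interchanged.

For $0<\kappa\le1/2$, set $\gamma_B=\min(g_B,\kappa^{-1}r^{-d})\,1_{B(x,(1-\kappa)r)}$.
Then $\omega(\kappa)=\int(g_B-\gamma_B)$ does not depend on $B$ and tends to zero with $\kappa$.
For $r'\le r$, the product $\la\gamma_B,\gamma_{B'}\ra$ is at most $\kappa^{-1}r^{-d}$ and vanishes unless $t<(1-\kappa)(r+r')$.
By Lemma \ref{lemflux}\,\eqref{f3},
\begin{align*}
  \la\gamma_B,\gamma_{B'}\ra\le C_\kappa r^{-d}\big(D_B(B')+E_B(B')\big).
\end{align*}
Since $u_j,u_j'$ are uniformly bounded on $K$, we have
\begin{align*}
  \int_Ku_ju_j'\le C\omega(\kappa)+\int_{\cS}\int_{\cS}\la\gamma_B,\gamma_{B'}\ra\,dm_j\,dm_j',
\end{align*}
where $C$ does not depend on $\kappa$.
The last term tends to zero, by \eqref{flux}.
Now let $\kappa\to0$.
\end{proof}

\section{Nested balls}\label{secnes}

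The remaining argument uses only Definition \ref{system}.
It is here that the strict inequality $c<4$ is needed.

\begin{prop}\label{nonexist}
No two systems are disjoint.
\end{prop}

Suppose that $(\cA,U)$ and $(\cA',U')$ are disjoint systems.
If a ball of one of them contains the origin, then it meets every ball of the other.
By \ref{d1}, any two such balls are nested.

\begin{lem}\label{start}
Both $Z$ and $Z'$ are unbounded, and some ball in $\cA\cup\cA'$ contains the origin.
\end{lem}

\begin{proof}
If $Z'$ is bounded, then $U'$ is a neighborhood of infinity, by \ref{s3}.
Then $Z$ is bounded, by \ref{d2}, and $U$ is a neighborhood of infinity as well.
This contradicts \ref{d3}.
The case of $Z$ is symmetric.

If no ball contains the origin, then all spheres of $\cA\cup\cA'$ pass through it.
By \ref{d1}, each sphere of $\cA$ is tangent there to each sphere of $\cA'$, so that $Z$ lies on a line.
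Since $d\ge3$, the set $\R^d\setminus Z$ is connected.
By \ref{s2}, it is equal to $U$, which contradicts \ref{d2}.
\end{proof}

Fix a line $\ell$ through the origin.
For a ball $P$ with $0\in P$, let $\tau(P)$ be the maximal norm of the points of $\bar P\cap\ell$.

\begin{lem}\label{key}
Let $P\in\cA$ contain the origin and $\cQ$ be the set of balls in $\cA'$ which contain $P$.
Then there are points $x(P),y(P)\in\ell$ such that
\begin{enumerate}
\item\label{k1} $\tau(P)\le|x(P)|\le|y(P)|$;
\item\label{k2} $\pm y(P)\in\bar Q$ for all $Q\in\cQ$;
\item\label{k3} $x(P)$ is the center of a ball $P^*\in\cA$ which contains a ball of $\cQ$;
\item\label{k4} $y(P)$ is the center of a ball of $\cQ$.
\end{enumerate}
The same holds with the two systems interchanged.
\end{lem}

\begin{proof}
By Lemma \ref{start}, $\cQ$ is not empty.
Let $\cP$ be the set of balls in $\cA$ which are contained in every $Q\in\cQ$.
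Then $P\in\cP$, and any ball of $\cA\setminus\cP$ contains a ball of $\cQ$.

Let $\Omega$ be the union of the balls in $\cP$ and the components of $U$ which meet one of them.
This set is open and connected.
By \ref{d2}, it is contained in every $Q\in\cQ$.
If a component of $\R^d\setminus Z$ meets $\Omega$, then it is contained in $\Omega$.
Indeed, this is clear for components of $U$.
Any other component misses the spheres of $\cA$, by \ref{s2}, and is contained in each ball of $\cP$ which it meets.
Hence $\partial\Omega\subseteq Z$.
Since $\Omega$ contains $0$ and the centers of the balls in $\cP$,
\begin{align}\label{outer}
  \text{each point of $\partial\Omega$ is the center of a ball in $\cA\setminus\cP$.}
\end{align}

Let $Y$ be the union of the spheres of $\cQ$ and the components of $U'$ which meet one of them.
Such a component misses $U$, by \ref{d3}.
It also misses each ball of $\cP$, since it contains a point outside the ball and misses its sphere, by \ref{d2}.
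Hence $\Omega\cap\bar Y=\emptyset$.
Let $W$ be the component of $\R^d\setminus\bar Y$ which contains $\Omega$.
Then
\[P\subseteq\Omega\subseteq W\subseteq Q\quad\text{for all $Q\in\cQ$}.\]
By \ref{s2}, a component of $\R^d\setminus Z'$ which meets $Y$ is contained in $Y$.
Since $\partial W\subseteq\bar Y$, this implies $\partial W\subseteq Z'$.
A ball of $\cA'$ with center on $\partial W$ is not contained in $P$, and therefore contains $P$.
Thus
\begin{align}\label{inner}
  \text{each point of $\partial W$ is the center of a ball in $\cQ$.}
\end{align}

We claim that $-\partial\Omega$ and $\partial W$ are disjoint.
Suppose that $x\in\partial\Omega$ and $-x\in\partial W$.
The balls about $x$ and $-x$ given by \eqref{outer} and \eqref{inner} both contain $W$.
Since $\pm x\in\bar W$, both have radius at least $2|x|$.
They are nested, and their centers have distance $2|x|$.
Hence the larger one has radius at least $4|x|>c|x|$, a contradiction.

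Let $X$ and $X'$ be the unbounded components of $\R^d\setminus\bar\Omega$ and $\R^d\setminus\bar W$.
Then $X'\subseteq X$, $\partial X\subseteq\partial\Omega$, and $\partial X'\subseteq\partial W$.
Recall that $\R^d$ is unicoherent: if it is the union of two closed connected sets, then their intersection is connected.
Applied to $\bar X$ and $\R^d\setminus X$, this shows that $\partial X$ is connected.
By the claim, $-\partial X$ is either contained in $X'$ or disjoint from $X'$.

In the first case, the connected set $\bar W$ misses $-\partial X$.
It contains $0\notin-\bar X$, and hence misses $-\bar X$.
This is impossible, since a point of maximal norm in $\bar\Omega$ belongs to both $\bar W$ and $-\bar X$.
Therefore $X'$ misses $-\partial X$, and so $X'\subseteq-X$.
The compact sets $K=\R^d\setminus X$ and $K'=\R^d\setminus X'$ thus satisfy
\begin{align*}
  \bar P\subseteq K\quad\text{and}\quad K\cup-K\subseteq K'\subseteq\bar Q\quad\text{for all $Q\in\cQ$}.
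\end{align*}
Let $x(P)$ be a point of maximal norm in $K\cap\ell$.
Let $y(P)$ be an endpoint of smaller norm of the convex hull of $K'\cap\ell$.
Then \eqref{k1} and \eqref{k2} hold.
Since $x(P)\in\partial X$ and $y(P)\in\partial X'$, we get \eqref{k3} and \eqref{k4} from \eqref{outer} and \eqref{inner}.
\end{proof}

Note that the closure of $P^*$ contains $\pm y(P)$ and hence $-x(P)$.

\begin{lem}\label{order}
Let $P$ be a ball of one system which contains the origin.
Let $Q$ be a ball of the other system with center $z\in\ell$ such that $|z|\ge|x(P)|$ and $-z\in\bar Q$.
Then $P^*\subseteq Q$.
\end{lem}

\begin{proof}
We have $0\in Q$ and $\tau(Q)\ge3|z|$.
If the assertion fails, then $Q\subseteq P^*$.
By Lemma \ref{key}, applied to $Q$, the closure of $P^*$ contains $\pm y(Q)$, where $|y(Q)|\ge3|z|$.
The center $x(P)$ of $P^*$ lies on $\ell$.
Hence its radius is at least $|x(P)|+3|z|\ge4|x(P)|$, a contradiction.
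\end{proof}

\begin{proof}[Proof of Proposition \ref{nonexist}]
By Lemma \ref{start}, one of the systems has a ball $P_0$ which contains the origin.
By Lemma \ref{key}, the other one has a ball $P_1$ with $P_0\subseteq P_1\subseteq P_0^*$.
Set recursively
\begin{align*}
  P_{n+2}=P_n^*,\qquad \xi_n=|x(P_n)|,\qquad \eta_n=|y(P_n)|.
\end{align*}
The balls $P_n$ belong alternately to the two systems.
If $P_n\subseteq P_{n+1}$, then $\xi_{n+1}\ge\tau(P_{n+1})\ge\xi_n$, by Lemma \ref{key}, and therefore $P_{n+2}\subseteq P_{n+3}$, by Lemma \ref{order}.
Since $P_0\subseteq P_1\subseteq P_2$, the sequence $(P_n)$ is increasing.
In particular, the closure of $P_{n+2}$ contains $\pm x(P_{n+1})$, so that its radius is at least $\xi_n+\xi_{n+1}$.
Hence
\begin{align*}
  \xi_{n+2}\ge\tau(P_{n+2})\ge2\xi_n+\xi_{n+1}.
\end{align*}
Since $\xi_1\ge\xi_0>0$, we obtain by induction that
\begin{align}\label{fast}
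  \eta_n\ge\xi_n\ge2^{n-1}\xi_0.
\end{align}

On the other hand, let $Q_n$ be the ball about $y(P_n)$ from Lemma \ref{key}\,\eqref{k4}.
By Lemma \ref{order}, it contains $P_{n+2}$.
Therefore its closure contains $\pm y(P_{n+2})$, and its radius is at least $\eta_n+\eta_{n+2}$.
Since this radius is less than $4\eta_n$, we conclude that $\eta_{n+2}<3\eta_n$ for all $n$.
This contradicts \eqref{fast}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{limit} and \ref{main}]
In Theorem \ref{limit}, we may assume that $c\ge1$.
The assertion is then immediate from Propositions \ref{exist} and \ref{nonexist}.

Let $f$ be as in Theorem \ref{main}.
By Theorem \ref{limit}, $f$ has a limit at infinity.
If $f$ is not constant, we may assume, after a change of sign, that its supremum is larger than this limit.
Then $f$ attains its maximum on a non-empty compact set.
Let $x$ be a point of maximal norm in this set.
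By the one-sphere property and continuity, the set contains a sphere about $x$, and hence points of larger norm.
This is a contradiction.
\end{proof}

\appendix
\section{On the constant four}\label{appexa}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $R_0=0$ and $R_{n+1}=3R_n+3$.
Choose a continuous function $f\colon\R^d\to[0,1]$ which is equal to $0$ on the annulus
\[A_n=\{R_n+1\le|y|\le R_{n+1}\}\]
if $n$ is even and equal to $1$ on $A_n$ if $n$ is odd.
At interior points of the $A_n$, any sufficiently small radius will do.
Any other point $x$ satisfies $R_n\le|x|\le R_n+1$ for some $n$.
The spheres about $x$ of radii $|x|+R_n+1$ and $|x|+R_{n+1}+1$ are contained in $A_n$ and $A_{n+1}$, respectively.
The means of $f$ over these two spheres are $0$ and $1$, in some order.
By the intermediate value theorem, $f$ has the one-sphere property at $x$ with
\[r(x)\le|x|+3R_n+4\le4|x|+4.\qedhere\]
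\end{proof}

\begin{thebibliography}{xxxx}

\bibitem{BL}
W.\,Ballmann and F.\,Ledrappier,
Discretization of positive harmonic functions on Riemannian manifolds and Martin boundary.
\emph{Actes de la Table Ronde de G\'eom\'etrie Diff\'erentielle} (Luminy, 1992), 77--92,
S\'emin. Congr. 1, Soc. Math. France, Paris, 1996.

\bibitem{Bx}
J.\,R.\,Baxter,
Restricted mean values and harmonic functions.
\emph{Trans. Amer. Math. Soc.} {\bf 167} (1972), 451--463.

\bibitem{Ha1}
W.\,Hansen,
A Liouville property for spherical averages in the plane.
\emph{Math. Ann.} {\bf 319} (2001), 539--551.

\bibitem{Ha2}
W.\,Hansen,
A strong version of Liouville's theorem.
\emph{Amer. Math. Monthly} {\bf 115} (2008), 583--595.

\bibitem{HN1}
W.\,Hansen and N.\,Nadirashvili,
A converse to the mean value theorem for harmonic functions.
\emph{Acta Math.} {\bf 171} (1993), 139--163.

\bibitem{HN2}
W.\,Hansen and N.\,Nadirashvili,
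Littlewood's one circle problem.
\emph{J. London Math. Soc. (2)} {\bf 50} (1994), 349--360.

\bibitem{HN3}
W.\,Hansen and N.\,Nadirashvili,
Liouville's theorem and the restricted mean value property.
\emph{J. Math. Pures Appl. (9)} {\bf 74} (1995), 185--198.

\bibitem{HNi}
W.\,Hansen and N.\,Nikolov,
One-radius results for supermedian functions on $\R^d$, $d\le2$.
\emph{Math. Ann.} {\bf 348} (2010), 565--575.

\bibitem{KW}
L.\,Kolasa and T.\,Wolff,
On some variants of the Kakeya problem.
\emph{Pacific J. Math.} {\bf 190} (1999), 111--154.

\bibitem{LS}
T.\,Lyons and D.\,Sullivan,
Function theory, random paths and covering spaces.
\emph{J. Differential Geom.} {\bf 19} (1984), 299--323.

\bibitem{Mi}
T.\,Mitsis,
On a problem related to sphere and circle packing.
\emph{J. London Math. Soc. (2)} {\bf 60} (1999), 501--516.

\bibitem{Mu}
S.\,M\"uller,
Higher integrability of determinants and weak convergence in $L^1$.
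\emph{J. Reine Angew. Math.} {\bf 412} (1990), 20--34.

\bibitem{NV}
I.\,Netuka and J.\,Vesel\'y,
Mean value property and harmonic functions.
\emph{Classical and modern potential theory and applications}, 359--398, Kluwer, Dordrecht, 1994.

\bibitem{Ve}
W.\,A.\,Veech,
A zero-one law for a class of random walks and a converse to Gauss' mean value theorem.
\emph{Ann. of Math.} {\bf 97} (1973), 189--216.

\end{thebibliography}
\end{document}
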